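\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\iB}{\mathcal{B}}
\newcommand{\iP}{\mathcal{P}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\rest}{\mathord{\upharpoonright}}

\begin{document}

\title{The Lengths of Transfinite Sequences\\ of Baire Class $\alpha$ Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ell_\alpha$ be the least ordinal which is not the length of a pointwise
increasing sequence of Baire class $\alpha$ functions on any separable metric
space. We prove three restrictions on $\fc$ and the sequence
$\langle\ell_\alpha:1\le\alpha<\omega_1\rangle$, and show that over a model of
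GCH every assignment of values obeying them can be forced. In particular,
$\ell_1$ can be any regular cardinal above $\omega_1$, and neither of the two
criteria of Elekes and Kunen for sequences of length $\omega_2$ can be reversed.
\end{abstract}

\section*{Introduction}

For real functions on a set $X$, write $f<g$ if $f\ne g$ and $f(x)\le g(x)$ for
every $x\in X$. A \emph{chain of length} $\xi$ is a strictly increasing sequence
indexed by the ordinal $\xi$; decreasing sequences are covered by a change of
sign. For a metric space $X$, let $\iB_0(X)=C(X,\RR)$, and for
$1\le\alpha<\omega_1$ let $\iB_\alpha(X)$ consist of the pointwise limits of
sequences from $\bigcup_{\beta<\alpha}\iB_\beta(X)$. When $X$ is Polish, all
chains in $\iB_1(X)$ are countable (Kuratowski \cite[\S24.III]{Ku}), while ZFC
does not decide whether $\iB_2(\RR)$ has a chain of length $\omega_2$
(Komj\'ath \cite{Ko}).

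Elekes and Kunen \cite{EK} found a separable metric space with Baire class~1
chains of all lengths below $\omega_2$. For the existence of such a space with a
chain of length $\omega_2$ they gave two criteria. It is sufficient that
$(\iP(\omega),\subset^*)$ have a chain of that length. It is necessary that the
order of $\omega_2$ belong to the $\sigma$-algebra generated by rectangles. For
$1\le\alpha<\omega_1$, put
\[
\ell_\alpha=\min\{\xi:\text{for no separable metric $X$ has $\iB_\alpha(X)$ a
chain of length }\xi\}.
\]
Their arguments show that every $\ell_\alpha$ is $\fc^+$ under MA, and that every
$\ell_\alpha$ is $\omega_2$ in the Cohen model. We determine all the
possibilities between these extremes.

In Section \ref{sec-sep} we prove the following in ZFC.
\begin{itemize}
\item[(C1)] Each $\ell_\alpha$ is a regular cardinal, and
$\omega_2\le\ell_\alpha\le\fc^+$.
\item[(C2)] If $\beta<\alpha$, then $\ell_\beta\le\ell_\alpha$.
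\item[(C3)] If $\mu$ is an uncountable cardinal, $\cf(\mu)=\omega$ and
$\mu\le\sup_{1\le\beta<\alpha}\ell_\beta$, then $\mu^+<\ell_\alpha$.
\end{itemize}

Sections \ref{sec-force} and \ref{sec-main} prove the converse, which is our main
result (Theorem \ref{thm-main}). Under GCH, any values of the $\ell_\alpha$ and of
$\fc$ satisfying (C1)--(C3) and $\cf(\fc)>\omega$ are attained in a ccc
extension. The chains in $\iP(\omega)$ and the chains of Borel functions on
Polish spaces can be controlled at the same time. For example, $\ell_1$ can be
$\ell_1=\fc^+$, with $\fc$ large, while $\iP(\omega)$ has no chain of length
$\omega_2$. It is also consistent that all the $\ell_\alpha$ are different.

Section \ref{sec-metric} drops separability. There we extend the ZFC example of
\cite{EK} to every density of countable cofinality, and compute the possible
lengths for every density in the models of Theorem \ref{thm-main}.

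Our forcing is modelled on the tagged trees of Steel \cite{St} and on the rank
arguments by which Miller \cite{Mi} controlled the lengths of Borel hierarchies,
including the one generated by rectangles. What is needed here is a lower bound
for the complexity of a single relation, valid for every way of coding its field
by reals. For this we combine retagging with isomorphisms of names, which go back
to Kunen \cite{Kun}. Related forcings, which embed partial orders in
$\omega^\omega$ without adding unwanted long chains, were studied by Farah
\cite{Fa}. We treat only well-ordered chains. The linear orders which embed in
$\iB_1(X)$ for Polish $X$ were characterized by Elekes and Vidny\'anszky
\cite{EV}.

\section{Sequences on Separable Metric Spaces}
\label{sec-sep}

Throughout, $1\le\alpha<\omega_1$. On a separable metric space, a function is of
class $\alpha$ iff its preimages of open sets are $\Sigma^0_{\alpha+1}$; see
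\cite[24.3, 24.10]{Ke}.

Say that a linear order $L$ is \emph{$\alpha$-coded} if there are a Polish space
$Y$, a $\Sigma^0_{\alpha+1}$ set $W\subseteq Y\times Y$, and points $z_i\in Y$
for $i\in L$, such that $i<j$ iff $(z_i,z_j)\in W$. The $z_i$ are then distinct.

\begin{lemma}\label{lem-decode}
If $L$ is $\alpha$-coded, then $L$ embeds in $\iB_\alpha(X)$ for some separable
metric space $X$.
\end{lemma}
\begin{proof}
Let $X=\{z_i:i\in L\}$. Both $\{z_i:i<j\}$ and its complement
$\{z_j\}\cup\{z_i:j<i\}$ are $\Sigma^0_{\alpha+1}$ in $X$. So the characteristic
functions of the sets $\{z_i:i<j\}$ are of class $\alpha$, and they increase
strictly with $j$.
\end{proof}

Let $\Omega\subseteq2^\omega\times2^\omega$ be the usual universal
$\Sigma^0_{\alpha+1}$ set \cite[22.3]{Ke}. Its construction gives a Borel code
which defines a universal set in every forcing extension. Identifying pairs of
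reals with reals, put
\[
W_\alpha=\{((c,d),(c',d')):(c,d')\in\Omega\}\subseteq 2^\omega\times2^\omega .
\]
The next lemma is a level-by-level form of \cite[Lemma 2.4]{EK}.

\begin{lemma}\label{lem-code}
If $\xi<\ell_\alpha$, then $\xi$ is $\alpha$-coded with $W=W_\alpha$.
\end{lemma}
\begin{proof}
Let $\langle f_\eta:\eta<\xi\rangle$ be a chain in $\iB_\alpha(X)$, with $X$
separable and non-empty. After composing with $\arctan$, we can append the
constant function $f_\xi=2$. For $\eta<\xi$ choose $x_\eta\in X$ and
$q_\eta\in\QQ$ with $f_\eta(x_\eta)<q_\eta<f_{\eta+1}(x_\eta)$. The set
$B_\zeta=\{(x,q):q<f_\zeta(x)\}$ is $\Sigma^0_{\alpha+1}$ in $X\times\QQ$, and
$(x_\eta,q_\eta)\in B_\zeta$ iff $\eta<\zeta$.

Regard $X\times\QQ$ as a subspace of the Hilbert cube, and let $e$ map $2^\omega$
continuously onto the cube. Write $B_\zeta$ as the trace of a
$\Sigma^0_{\alpha+1}$ subset $B'_\zeta$ of the cube. Choose $c_\eta$ with
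$e(c_\eta)=(x_\eta,q_\eta)$, and $d_\zeta$ with
$e^{-1}(B'_\zeta)=\{c:(c,d_\zeta)\in\Omega\}$. Then the reals
$z_\eta=(c_\eta,d_\eta)$ are as required.
\end{proof}

Thus $\xi<\ell_\alpha$ iff $\xi$ is $\alpha$-coded. We need two standard
constructions. First, for an infinite cardinal $\kappa$, order $\kappa^{<\omega}$
lexicographically, with each sequence preceding its proper extensions. As in
\cite[Lemma 2.2]{EK}, every $\xi<\kappa^+$ embeds in $\kappa^{<\omega}$. This
follows by induction, since $\kappa^{<\omega}$ contains $\kappa$ consecutive
copies of itself, and each such $\xi>1$ is a sum of smaller ordinals indexed by an
ordinal $\le\kappa$.

Second, let $\mu$ be the limit of an increasing $\omega$-sequence of uncountable
regular cardinals $\mu_n$. Then there are $g_\xi\in\prod_n\mu_n$, for
$\xi<\mu^+$, such that
\begin{equation}\label{eq-scale}
\xi<\eta\ \Longrightarrow\ g_\xi(n)<g_\eta(n)\text{ for all but finitely many }n.
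\end{equation}
Indeed, a family of at most $\mu$ functions is an increasing union of families
$H_n$ with $|H_n|<\mu_n$, so it is eventually dominated by
$n\mapsto\sup\{h(n)+1:h\in H_n\}$.

\begin{theorem}\label{thm-zfc}
Statements {\rm(C1)--(C3)} hold. Moreover, for every infinite cardinal
$\kappa<\ell_\alpha$, a single separable metric space carries class $\alpha$
chains of all lengths below $\kappa^+$.
\end{theorem}
\begin{proof}
(C2) is clear, $\ell_1\ge\omega_2$ is \cite[Theorem 2.3]{EK}, and
$\ell_\alpha\le\fc^+$ follows from Lemma \ref{lem-code}.

Suppose that $\delta<\ell_\alpha$ and $\xi_\gamma<\ell_\alpha$ for
$\gamma<\delta$. Using $W_\alpha$, code $\delta$ by reals $z_\gamma$ and
$\xi_\gamma$ by reals $z^\gamma_i$. The pairs $(z_\gamma,z^\gamma_i)$ code
$\sum_{\gamma<\delta}\xi_\gamma$ through the $\Sigma^0_{\alpha+1}$ relation
\[
(y,y')\in W_\alpha\quad\text{or}\quad(y=y'\text{ and }(z,z')\in W_\alpha)
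\]
between $(y,z)$ and $(y',z')$. So this sum is less than $\ell_\alpha$, and hence
$\ell_\alpha$ is a regular cardinal. In the same way, a coding of $\kappa$ gives
a coding of $\kappa^{<\omega}$ in the topological sum of the spaces
$(2^\omega)^n$. With Lemma \ref{lem-decode}, this proves the last assertion.

For (C3), take $\mu_n$ and $g_\xi$ as in \eqref{eq-scale}, and choose
$\beta_n<\alpha$ with $\mu_n<\ell_{\beta_n}$. By Lemma \ref{lem-code} and the
proof of Lemma \ref{lem-decode}, $\mu_n$ has a separable metrizable topology in
which the characteristic functions of initial segments are of class $\beta_n$.
Give $X=\{g_\xi:\xi<\mu^+\}$ the product topology. For fixed $\eta$, the
characteristic function of $\{g\in X:g(n)<g_\eta(n)\}$ is of class $\beta_n$. As
$n\to\infty$, it converges to that of $\{g_\xi:\xi<\eta\}$. These limits form a
chain of length $\mu^+$ in $\iB_\alpha(X)$.
\end{proof}

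\section{Adding Sequences of a Given Class}
\label{sec-force}

For each $\alpha$ fix a countable well-founded tree $T_\alpha$ whose root has rank
$\alpha$, as follows. The nodes of rank $0$ are the leaves. A node of rank
$\rho+1$ has $\omega$ children, all of rank $\rho$. A node of limit rank $\rho$
has $\omega$ children, whose ranks increase strictly to $\rho$. Let $T$ be the
disjoint union of the $T_\alpha$, and write $t^-$ for the parent of $t$.

A \emph{digraph} is an irreflexive binary relation. An \emph{embedding} of
digraphs is an injection preserving edges and non-edges. Let $U$ be the random
digraph on $\omega$. Thus every embedding into $U$ of an induced subgraph of a
finite digraph extends to the whole digraph.

A \emph{frame} is a set $I$, partitioned into \emph{sorts} $I_\alpha$
$(1\le\alpha<\omega_1)$, together with a digraph $E$ on $I$ having no edges
between different sorts. A condition $p$ in $\PP(I,E)$ consists of a finite set
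$F^p\subseteq I$, a finite set $S^p\subseteq T$ closed under parents, and objects
$p(t)$ for $t\in S^p$. For $t\in S^p\cap T_\alpha$ we require:
\begin{itemize}
\item if $t$ is a leaf, $p(t)$ is a function from $F^p\cap I_\alpha$ to $\omega$;
\item otherwise $p(t)$ is a digraph on $F^p\cap I_\alpha$;
\item if $t$ is the root, this digraph is the restriction of $E$.
\end{itemize}
We let $q\le p$ iff $F^q\supseteq F^p$, $S^q\supseteq S^p$, and
\begin{itemize}
\item[(i)] $q(t)\rest F^p=p(t)$ for $t\in S^p$;
\item[(ii)] whenever $t\in S^q\setminus S^p$ and $t^-\in S^p$, the restriction
$q(t)\rest F^p$ equals $p(t^-)$ if $t$ is not a leaf, and is an embedding of
$p(t^-)$ into $U$ if $t$ is a leaf.
\end{itemize}
This relation is transitive. Note that (ii) does not constrain a new node whose
parent is also new. Any condition can be extended to include a given point of
$I$. It can also be extended to include a given node, by adding the missing nodes
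one at a time in accordance with (ii).

A subset $J\subseteq I$ is again a frame, and we write $\PP(J)$ when $E$ is
understood. The condition $p\rest J\in\PP(J)$ is obtained by keeping $S^p$ and
restricting everything else to $F^p\cap J$. Then $p\le p\rest J$, and $q\le p$
implies $q\rest J\le p\rest J$.

\begin{lemma}\label{lem-basic}
$\PP(I)$ is ccc. If $J\subseteq I$, $p\in\PP(I)$, $q\in\PP(J)$ and
$q\le p\rest J$, then $p$ and $q$ are compatible. Hence $\PP(J)$ is a complete
suborder of $\PP(I)$.
\end{lemma}
\begin{proof}
Say that $p$ \emph{uses} $\alpha$ if $F^p$ meets $I_\alpha$ or $S^p$ meets
$T_\alpha$. Given uncountably many conditions, apply the $\Delta$-system lemma to
the sets $F^p$ and to the sets of ordinals used. We find two conditions $p,q$ such
that $S^p\cap T_\alpha=S^q\cap T_\alpha$ for each $\alpha$ used by both, and such
that $p(t)$ and $q(t)$ agree on $F^p\cap F^q$ for $t\in S^p\cap S^q$. Take
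$F^p\cup F^q$ and $S^p\cup S^q$, use $E$ at the roots, and take unions at the
other nodes. This is a common extension, since (ii) is vacuous.

For the second assertion, we define $r$ with $F^r=F^p\cup F^q$ and $S^r=S^q$. Note
that $F^p\cap F^q=F^p\cap J$. At roots use $E$. At other nodes $t\in S^p$ let
$r(t)=p(t)\cup q(t)$. Next suppose that $t\in S^q\setminus S^p$ and
$t^-\in S^p$. If $t$ is not a leaf, then $q(t)$ agrees with $p(t^-)$ on
$F^p\cap J$, and we let $r(t)=q(t)\cup p(t^-)$. If $t$ is a leaf, extend
$q(t)\rest(F^p\cap J)$ to an embedding of $p(t^-)$ into $U$, and let $r(t)$ be the
union of this embedding with $q(t)$. At the remaining nodes extend $q(t)$
arbitrarily. Then $r\le p$ and $r\le q$.

Finally, restricting a common extension to $J$ shows that conditions incompatible
in $\PP(J)$ remain so in $\PP(I)$.
\end{proof}

\begin{lemma}\label{lem-add}
$\PP(I)$ forces $\fc\ge|I_1|$. If $L\subseteq I_\alpha$ is linearly ordered by
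$E$, then $\PP(I)$ forces that $L$ embeds in $\iB_\alpha(X)$ for some separable
metric space $X$.
\end{lemma}
\begin{proof}
Let $G$ be generic. For $i\in I_\alpha$ and a leaf $t$ of $T_\alpha$, let $a_i(t)$
be the value $p(t)(i)$ given by $G$. We regard $a_i$ as a point of
$\omega^\omega$. Define digraphs $R_t$ on $I_\alpha$, for $t\in T_\alpha$. At a
leaf, $R_t(i,j)$ means $(a_i(t),a_j(t))\in U$. At any other node, $R_t$ is the
union of the digraphs $p(t)$ with $p\in G$ and $t\in S^p$. At the root this gives
$E\rest I_\alpha$.

Given $i,j$ and a non-leaf $t$, take $p\in G$ with $i,j\in F^p$ and $t\in S^p$.
By (ii),
\begin{equation}\label{eq-limit}
R_s(i,j)\iff R_t(i,j)\qquad\text{for every child $s$ of $t$ outside $S^p$.}
\end{equation}
If $\alpha=1$ and $i\ne j$, then (ii) also gives $a_i(s)\ne a_j(s)$ for these
$s$. This proves the first assertion.

If $a_i=a_j$, then induction on rank and \eqref{eq-limit} show that $R_t(i,j)$
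fails for every $t$. So the $a_i$ with $i\in L$ are distinct. Let
$X=\{a_i:i\in L\}$, and for $j\in L$ let $f_{t,j}$ be the characteristic function
of $\{a_i\in X:R_t(i,j)\}$. It is continuous if $t$ is a leaf. Otherwise, by
\eqref{eq-limit}, it is the pointwise limit of the $f_{s,j}$ as $s$ runs through
the children of $t$. Hence the class of $f_{t,j}$ is at most the rank of $t$. At
the root, $j\mapsto f_{t,j}$ is the required embedding.
\end{proof}

We now show that Borel sets of low rank cannot detect certain changes in $E$. Let
$J=J_0\cup J_1$, and let $(J,E)$ and $(J,E')$ be frames with the same sorts.
Assume that
\begin{equation}\label{eq-agree}
E\text{ and }E'\text{ agree on }J_0,\text{ on }J_1,\text{ and on each sort of
index less than }\alpha.
\end{equation}
In particular, $\PP(J_0)$ and $\PP(J_1)$ do not depend on which frame is used. An
ordered pair of points of $J$ is a \emph{cross pair} if it lies neither within
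$J_0$ nor within $J_1$.

For $p\in\PP(J,E)$ and $p'\in\PP(J,E')$, write $p\equiv_\rho p'$ if
$p\rest J_k=p'\rest J_k$ for $k=0,1$, and $p(t)=p'(t)$ for all $t\in S^p$ of rank
at most $\rho$. Thus $p$ and $p'$ differ only on cross pairs at nodes of rank
greater than $\rho$. Call $p$ \emph{$\rho$-full} if, for each $t\in S^p$ of rank
greater than $\rho$, all children of $t$ of rank less than $\rho$ belong to $S^p$.
There are only finitely many such children, so every condition has a $\rho$-full
extension.

\begin{lemma}\label{lem-retag}
Assume \eqref{eq-agree}, and for $k=0,1$ let $\dot z_k$ be a $\PP(J_k)$-name for a
member of $2^\omega$. Let $1\le\rho\le\alpha$, and let
$C\subseteq2^\omega\times2^\omega$ be a $\Pi^0_\rho$ set coded in the ground
model. If $p\equiv_\rho p'$ are $\rho$-full, then $p$ forces
$(\dot z_0,\dot z_1)\in C$ iff $p'$ does.
\end{lemma}
\begin{proof}
We first claim that for each $q'\le p'$ there is $q\le p$ such that
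$q\equiv_\sigma q'$ for all $\sigma<\rho$. Obtain $q$ from $q'$ by the following
changes.
\begin{itemize}
\item[(a)] At each root in $S^{q'}$, set all cross pairs according to $E$.
\item[(b)] At each non-root $t\in S^p$ of rank greater than $\rho$, set the cross
pairs within $F^p$ according to $p(t)$.
\item[(c)] At each $t\in S^{q'}\setminus S^p$ whose parent is in $S^p$ and has
rank greater than $\rho$, set the cross pairs within $F^p$ according to $p(t^-)$.
\end{itemize}
By \eqref{eq-agree}, (a) changes nothing at a root of rank less than $\rho$. By
fullness, the nodes in (c) have rank at least $\rho$, so they are not leaves.
Therefore $q\in\PP(J,E)$, and $q\equiv_\sigma q'$ for all $\sigma<\rho$.

To see that $q\le p$, first consider pairs which are not cross pairs. There $q$
agrees with $q'$ and $p$ agrees with $p'$, so (i) and (ii) are inherited from
$q'\le p'$. For cross pairs, (i) holds at roots by (a) and at the other nodes of
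rank greater than $\rho$ by (b). At the remaining nodes of $S^p$, including the
leaves, we have $q(t)=q'(t)$ and $p(t)=p'(t)$. Likewise, (ii) holds by (c) if
$t^-$ has rank greater than $\rho$. Otherwise $q(t)=q'(t)$ and $p(t^-)=p'(t^-)$,
so (ii) is again inherited. This proves the claim.

Now we induct on $\rho$. By symmetry, it is enough to get a contradiction when $p$
forces $(\dot z_0,\dot z_1)\in C$ and some $q'\le p'$ forces the opposite.

If $\rho=1$, extend $q'$ so that it forces the pair into a basic open set
$N_0\times N_1$ disjoint from $C$. By Lemma \ref{lem-basic}, $q'\rest J_k$ already
forces $\dot z_k\in N_k$. The condition $q\le p$ given by the claim has the same
two restrictions, so it forces the pair into $N_0\times N_1$, a contradiction.

If $\rho>1$, the complement of $C$ is a countable union of sets of lower
multiplicative classes. Extend $q'$ so that it forces the pair into one of them,
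say a $\Pi^0_\sigma$ set $D$ with $1\le\sigma<\rho$, and so that it is
$\sigma$-full. Take $q\le p$ from the claim. It is also $\sigma$-full, so by
induction it forces the pair into $D$. This is again a contradiction.
\end{proof}

\section{Prescribing the Lengths}
\label{sec-main}

Assume GCH. Fix a cardinal $\fm$ of uncountable cofinality and cardinals
$\nu_\alpha$ which satisfy (C1)--(C3) in place of $\fc$ and $\ell_\alpha$. Fix
also a regular cardinal $\lambda$ with $\omega_1\le\lambda<\nu_1$.

First force $\mathrm{MA}+\fc=\lambda$ by the usual ccc order of size $\lambda$,
doing nothing if $\lambda=\omega_1$. Call the resulting model $V_1$. In $V_1$
there is a chain of length $\lambda$ in $(\iP(\omega),\subset^*)$ (see
\cite{Do}), and
\begin{equation}\label{eq-arith}
\theta^\omega=\theta\quad\text{for every cardinal $\theta\ge\lambda$ of
uncountable cofinality.}
\end{equation}

We work in $V_1$. Let $I_\alpha$ be a disjoint union of \emph{blocks}, namely
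$\fm$ copies of each infinite cardinal less than $\nu_\alpha$. Put $(i,j)\in E$
iff $i$ and $j$ are in the same block and $i<j$ there. The least point of a block
is its \emph{base}. Let $\PP=\PP(I,E)$. Since $|\PP|=|I_1|=\fm=\fm^\omega$, Lemma
\ref{lem-add} shows that $\PP$ forces $\fc=\fm$. The same lemma shows that $\PP$
forces $\kappa<\ell_\alpha$ for each infinite cardinal $\kappa<\nu_\alpha$. As
$\ell_\alpha$ is a cardinal, $\PP$ forces $\ell_\alpha\ge\nu_\alpha$.

For the upper bounds, suppose that we are given a regular $\nu>\lambda$, a
condition $p_0$, and nice names $\dot z_\zeta$ $(\zeta<\nu)$ for members of
$2^\omega$. By the ccc, $\dot z_\zeta$ is a $\PP(J_\zeta)$-name for some countably
infinite $J_\zeta\subseteq I$. Enlarge $J_\zeta$ so that it includes $F^{p_0}$ and
contains the base of each block that it meets. Fix bijections
$s_\zeta:\omega\to J_\zeta$, and put $\pi_{\zeta\eta}=s_\eta\circ s_\zeta^{-1}$.
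There are only $\fc=\lambda$ pairs consisting of a frame on $\omega$ and a nice
name for a real over it. So, after passing to a subsequence of length $\nu$, we
may assume that
\begin{equation}\label{eq-uniform}
\pi_{\zeta\eta}\text{ is an isomorphism of frames carrying }\dot z_\zeta
\text{ to }\dot z_\eta\qquad(\zeta,\eta<\nu).
\end{equation}

Let $M$ be an elementary submodel of a large $H(\chi)$ which contains the frame,
$p_0$ and $\langle s_\zeta:\zeta<\nu\rangle$, is closed under $\omega$-sequences,
and has size less than $\nu$. Fix $\eta<\nu$ above $\sup(M\cap\nu)$, and let
$A=J_\eta\cap M$. Then $A\in M$ and $p_0\in\PP(A)$. The following lemma replaces
the $\Delta$-system lemma, which is not available when $\nu$ is the successor of
a cardinal of countable cofinality.

\begin{lemma}\label{lem-reflect}
Let $Z\in M$ be a subset of $I$ of size less than $\nu$. Then there is $\xi<\eta$
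such that:
\begin{itemize}
\item[\rm(a)] $J_\xi\cap J_\eta=A$, and $\pi_{\xi\eta}$ is the identity on $A$;
\item[\rm(b)] for each finite $F\subseteq J_\xi\cap Z$ there is $\xi'>\eta$ such
that $J_{\xi'}\cap J_\eta=A$ and $\pi_{\xi\xi'}$ is the identity on $A\cup F$.
\end{itemize}
\end{lemma}
\begin{proof}
For a set $w\subseteq\omega\times I$, let
$N(w)=\{\zeta<\nu:w\subseteq s_\zeta\}$. Let $u=s_\eta\cap(\omega\times A)$. Then
$N(u)$ belongs to $M$ and contains $\eta$, so it is unbounded in $\nu$. There are
fewer than $\nu$ finite sets $v\subseteq\omega\times Z$. Hence the union of those
$N(u\cup v)$ which are bounded is itself bounded. Choose $\xi\in N(u)\cap M$
outside this union. Since $A\subseteq J_\xi\subseteq M$ and $u\subseteq s_\xi$,
(a) holds.

Given $F$, let $v=s_\xi\cap(\omega\times F)$ and $N=N(u\cup v)$. Then $N\in M$,
and $N$ is unbounded by the choice of $\xi$. It suffices to find $\xi'\in N$ above
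$\eta$ with $J_{\xi'}$ disjoint from $J_\eta\setminus A$.

Suppose that there is none. Call a countable $Y\subseteq I$ \emph{unavoidable} if
it meets $J_\zeta$ for all sufficiently large $\zeta\in N$. Then
$J_\eta\setminus A$ is unavoidable, and it is disjoint from every countable set
belonging to $M$. By elementarity, every countable set is disjoint from some
unavoidable set. So we can choose $\omega_1$ pairwise disjoint unavoidable sets
by recursion. Since $\nu>\omega_1$ is regular, some $J_\zeta$ meets all of them.
But $J_\zeta$ is countable.
\end{proof}

\begin{lemma}\label{lem-upper}
$\PP$ forces $\ell_\alpha\le\nu_\alpha$.
\end{lemma}
\begin{proof}
Let $\nu=\nu_\alpha$. If the lemma fails, Lemma \ref{lem-code} gives $p_0$ and
names $\dot z_\zeta$ $(\zeta<\nu)$ such that $p_0$ forces
\begin{equation}\label{eq-order}
(\dot z_\zeta,\dot z_{\zeta'})\in W_\alpha\iff\zeta<\zeta'.
\end{equation}
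This property passes to subsequences, so we may assume \eqref{eq-uniform}.

We choose $M$ as above so that it includes every block of sort less than $\alpha$
which it meets. If $\theta^\omega<\nu$ for all $\theta<\nu$, take the union of an
increasing $\omega_1$-sequence of models of size less than $\nu$, adding at each
step the required blocks and $\omega$-sequences. Otherwise, \eqref{eq-arith}
implies that $\nu=\mu^+$ for some $\mu>\lambda$ of countable cofinality. By (C3),
$\sup_{\beta<\alpha}\nu_\beta<\mu$. Choose a regular $\theta<\mu$ above this
supremum and above $\lambda$, and carry out the same construction with models of
size $\theta$.

Take $\eta$ and $A$ as above, and let $Z$ be the union of the blocks of sort
$\alpha$ which meet $A$. Then $Z\in M$ and $|Z|<\nu$. Take $\xi$ from Lemma
\ref{lem-reflect}, and put $J=J_\xi\cup J_\eta$. By Lemma \ref{lem-basic}, $p_0$
forces $(\dot z_\xi,\dot z_\eta)\in W_\alpha$ already in $\PP(J)$. As $W_\alpha$
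is a countable union of $\Pi^0_\alpha$ sets, there are a $\Pi^0_\alpha$ set
$C\subseteq W_\alpha$ and an $\alpha$-full $p\le p_0$ in $\PP(J)$ which forces
$(\dot z_\xi,\dot z_\eta)\in C$.

Apply Lemma \ref{lem-reflect}(b) to $F=F^p\cap J_\xi\cap Z$ to get $\xi'>\eta$.
Let $\varphi:J\to J_{\xi'}\cup J_\eta$ be the bijection which is $\pi_{\xi\xi'}$
on $J_\xi$ and the identity on $J_\eta$. Define $E'$ on $J$ by
\[
(i,j)\in E'\iff(\varphi(i),\varphi(j))\in E.
\]
Then $E$ and $E'$ agree on $J_\xi$ and on $J_\eta$. We check that they also agree
on the sorts below $\alpha$ and on $F^p\cap I_\alpha$. Let $i\in J_\xi\setminus A$
and $j\in J_\eta\setminus A$, and let $b\in J_\eta$ be the base of the block of
$j$.

If $b\notin A$, then $b$ is in neither $J_\xi$ nor $J_{\xi'}$, so its block misses
both sets. Hence neither $E$ nor $E'$ has an edge between $i$ and $j$. This is the
case whenever $j$ has sort less than $\alpha$, because $b\in A$ would put the
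whole block inside $M$, and so would put $j$ in $A$.

Now suppose that $b\in A$ and $i,j\in F^p\cap I_\alpha$. If $i$ is in the block of
$b$, then $i\in F$, so $\varphi$ fixes both $i$ and $j$. If it is not, then
$(b,i)\notin E$. Since $\pi_{\xi\xi'}$ is an isomorphism fixing $b$, the point
$\varphi(i)$ is outside that block too. So again neither relation has an edge
between $i$ and $j$.

Thus \eqref{eq-agree} holds for $J_\xi$ and $J_\eta$. Form $p'\in\PP(J,E')$ from
$p$ by replacing $E$ with $E'$ at the roots. Only cross pairs at roots of rank
greater than $\alpha$ are affected, so $p\equiv_\alpha p'$. By Lemma
\ref{lem-retag}, $p'$ forces $(\dot z_\xi,\dot z_\eta)\in C$. Applying $\varphi$,
we see that $\varphi(p')$ forces $(\dot z_{\xi'},\dot z_\eta)\in W_\alpha$ in
$\PP(J_{\xi'}\cup J_\eta)$, and hence in $\PP$. But
$\varphi(p')\le p\rest J_\eta\le p_0$ and $\xi'>\eta$, contrary to
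\eqref{eq-order}.
\end{proof}

The next argument uses the fact that the digraph of a frame need not be
transitive.

\begin{lemma}\label{lem-cycle}
$\PP$ forces that there is no strictly increasing sequence of Borel subsets of
$2^\omega$ of length $\lambda^+$.
\end{lemma}
\begin{proof}
Suppose that $p_0$ forces the $\dot z_\zeta$ $(\zeta<\lambda^+)$ to be Borel codes
for such a sequence. Arrange \eqref{eq-uniform}, take $M$ of size $\lambda$, and
apply Lemma \ref{lem-reflect} with $Z=\emptyset$. Put $J=J_\xi\cup J_\eta$. Being
a Borel code, and proper inclusion between coded Borel sets, are absolute for
transitive models. So $p_0$ forces in $\PP(J)$ that $\dot z_\xi$ codes a proper
subset of the set coded by $\dot z_\eta$.

Let $K=A\cup B_0\cup B_1\cup B_2$ be a disjoint union, with bijections
$c_k:J_\xi\to A\cup B_k$ fixing $A$ pointwise. Read indices modulo $3$, and define
\[
\varphi_k=c_k\cup(c_{k+1}\circ\pi_{\eta\xi}):J\longrightarrow
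A\cup B_k\cup B_{k+1}.
\]
Transport the frame $J$ along each $\varphi_k$. Two of the three ranges overlap in
a set $A\cup B_k$, and there the transported structures agree by
\eqref{eq-uniform}. So $K$ becomes a frame, and each $\varphi_k$ is an isomorphism
onto a subframe which fixes $p_0$.

Let $\dot y_k=c_k(\dot z_\xi)$. Then $\varphi_k$ carries $(\dot z_\xi,\dot z_\eta)$
to $(\dot y_k,\dot y_{k+1})$. By Lemma \ref{lem-basic} and absoluteness, $p_0$
forces in $\PP(K)$ that the sets $D_k$ coded by the $\dot y_k$ satisfy
$D_0\subsetneq D_1\subsetneq D_2\subsetneq D_0$. This is impossible.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm-main}
Assume GCH. Let $\fm$ be a cardinal of uncountable cofinality, and let
$\langle\nu_\alpha:1\le\alpha<\omega_1\rangle$ satisfy {\rm(C1)--(C3)} with
$\nu_\alpha$ and $\fm$ in place of $\ell_\alpha$ and $\fc$. Let $\lambda$ be
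regular, with $\omega_1\le\lambda<\nu_1$. Then there is a ccc extension in which
\[
\fc=\fm\qquad\text{and}\qquad\ell_\alpha=\nu_\alpha\quad(1\le\alpha<\omega_1),
\]
and in which the following are equivalent for every ordinal $\xi$ and every
uncountable Polish space $X$:
\begin{itemize}
\item[\rm(1)] $\xi<\lambda^+$;
\item[\rm(2)] $(\iP(\omega),\subset^*)$ has a chain of length $\xi$;
\item[\rm(3)] $\iB_2(X)$ has a chain of length $\xi$;
\item[\rm(4)] there is a chain of Borel functions on $X$ of length $\xi$.
\end{itemize}
\end{theorem}
\begin{proof}
Force with $\PP$ over $V_1$. We have already computed $\fc$ and shown that
$\ell_\alpha\ge\nu_\alpha$. Lemma \ref{lem-upper} gives equality.

The $\subset^*$-chain of length $\lambda$ from $V_1$ is still a chain, so (1)
implies (2) by \cite[Lemma 2.2]{EK}. A chain $\langle x_\eta:\eta<\xi\rangle$ as
in (2) gives the strictly increasing $F_\sigma$ sets
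$\{y:y\subseteq^*x_\eta\}$. Place these in a copy of $2^\omega$ inside $X$. Their
characteristic functions then witness (3), which trivially implies (4). Finally,
the subgraphs of a chain as in (4) are strictly increasing Borel subsets of
$X\times\RR$, and this space is Borel isomorphic to $2^\omega$. So (4) implies (1)
by Lemma \ref{lem-cycle}.
\end{proof}

\begin{corollary}\label{cor-main}
Over a model of GCH, each of the following can be forced by a ccc order.
\begin{itemize}
\item[\rm(a)] $\ell_1=\nu$, for any given regular $\nu\ge\omega_2$.
\item[\rm(b)] $\fc$ is any given cardinal of uncountable cofinality, and one
separable metric space has Baire class $1$ chains of all lengths below $\fc^+$.
At the same time, there is no chain of length $\omega_2$ in
$(\iP(\omega),\subset^*)$, or among the Borel functions on any Polish space.
\item[\rm(c)] For a given $\alpha\ge2$, some separable metric space has a class
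$\alpha$ chain of length $\omega_2$, but none has such a chain in a lower class.
\item[\rm(d)] $\ell_\alpha=\aleph_{\alpha+2}$ for all $1\le\alpha<\omega_1$.
\end{itemize}
\end{corollary}
\begin{proof}
Take $\lambda=\omega_1$. For (a), let $\fm=\nu_1=\nu$ and $\nu_\alpha=\nu^+$ for
$\alpha\ge2$. For (b), let every $\nu_\alpha$ be $\fm^+$, and use the last
assertion of Theorem \ref{thm-zfc}. For (c), let $\fm=\omega_2$, and let
$\nu_\beta$ be $\omega_2$ for $\beta<\alpha$ and $\omega_3$ for $\beta\ge\alpha$.
For (d), let $\nu_\alpha=\aleph_{\alpha+2}$ and $\fm=\aleph_{\omega_1}$.
\end{proof}

By (b), the sufficient condition of Elekes and Kunen is not necessary. In the
model of (c), Lemma \ref{lem-code} puts the order of $\omega_2$ in the
$\sigma$-algebra generated by rectangles, although $\ell_1=\omega_2$. So their
necessary condition is not sufficient. Theorem \ref{thm-main} leaves open whether
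two classes $\iB_\alpha(\RR)$ with $\alpha\ge2$ can have chains of different
lengths.

\section{Sequences on Arbitrary Metric Spaces}
\label{sec-metric}

For an uncountable cardinal $\mu$, define $\ell_\alpha(\mu)$ like $\ell_\alpha$,
but using all metric spaces of density at most $\mu$. Let $\mu^*=\mu$ if
$\cf(\mu)>\omega$, and $\mu^*=\mu^+$ otherwise. As usual, $\cf([\mu]^\omega)$ is
the least size of a family of countable subsets of $\mu$ which is cofinal under
inclusion.

\begin{lemma}\label{lem-singular}
If $\mu>\omega=\cf(\mu)$, then some metric space of density at most $\mu$ has
Baire class $1$ chains of all lengths below $\mu^{++}$.
\end{lemma}
\begin{proof}
Take $g_\xi$ as in \eqref{eq-scale}. Give $D=\mu^{<\omega}$ the discrete topology
and the lexicographic order. For
$s=(\xi_0,\dots,\xi_{k-1})\in(\mu^+)^{<\omega}$, define $x_s\in D^\omega$ by
\[
x_s(n)=(g_{\xi_0}(n),\dots,g_{\xi_{k-1}}(n)).
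\]
If $s<t$ lexicographically, then $x_s(n)<x_t(n)$ for all large $n$. The subspace
$X$ of $D^\omega$ formed by the $x_s$ is metrizable and has density at most $\mu$.
The characteristic functions of the clopen sets $\{x\in X:x(n)<x_t(n)\}$ converge
to that of $\{x_s:s<t\}$. So $(\mu^+)^{<\omega}$ embeds in $\iB_1(X)$, and hence
so does every $\xi<\mu^{++}$.
\end{proof}

\begin{theorem}\label{thm-metric}
For every uncountable cardinal $\mu$,
\[
\max\bigl(\ell_\alpha,(\mu^*)^+\bigr)\ \le\ \ell_\alpha(\mu)\ \le\
\max\bigl(\ell_\alpha,\cf([\mu]^\omega)^+\bigr).
\]
In particular, $\ell_\alpha(\mu)=\max(\nu_\alpha,(\mu^*)^+)$ for all $\alpha$ and
$\mu$ in the models of Theorem \ref{thm-main}.
\end{theorem}
\begin{proof}
A discrete space of size $\mu$ has chains of continuous functions of all lengths
below $\mu^+$. Together with Lemma \ref{lem-singular}, this gives the first
inequality.

Let $\nu$ be the right-hand side, which is regular by Theorem \ref{thm-zfc}.
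Suppose that $\langle f_\xi:\xi<\nu\rangle$ is a chain in $\iB_\alpha(X)$, where
$X$ has a dense set $D$ of size at most $\mu$. Choose $x_\xi$ with
$f_\xi(x_\xi)<f_{\xi+1}(x_\xi)$. Every point of $X$ is in the closure of a
countable subset of $D$. Hence $X$ is the union of at most
$\cf([\mu]^\omega)<\nu$ separable subspaces. One of them, say $Y$, contains
$x_\xi$ for $\nu$ many $\xi$. The corresponding functions $f_\xi\rest Y$ form a
chain of length $\nu\ge\ell_\alpha$ in $\iB_\alpha(Y)$, a contradiction.

In a ccc extension of a model of GCH, the countable subsets of $\mu$ from the
ground model are cofinal, and there are $\mu^*$ of them. So the two bounds
coincide there.
\end{proof}

\end{document}
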